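# Synchronization without time stretching: a short proof of the (Sync) rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of *Relational Differential Dynamic Logic*, by Kolčák, Dubut, Hasuo, Katsumata, Sprunger and Yamada, is the soundness of a rule that merges two differential equations into one. Their proof goes through a theory of time-stretch functions. We give a direct proof: write the state of the second system as a function of its progress, substitute the progress of the first system, and apply the chain rule. The same substitution works when the first system is a hybrid program with tests, assignments, choices and loops.

## 1. Previous work and what is new

Kolčák et al. [1, Theorem 24] introduced the rule (Sync) for Platzer's differential dynamic logic dL [2] and proved it sound. Their proof has three stages.

1. They define *time-stretch functions* and determine how these act on solutions (Definition 15, Lemma 17).
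2. They define *synchronizers*, build a time-stretch function from a synchronizer, and compute its derivative (Definition 19, Lemma 20).
3. They identify this derivative with a dL term evaluated along a combined trajectory, and deduce that the trajectory solves the merged equation (Lemma 23).

This is the simplest earlier proof I know. Later work on relational reasoning in dL develops other calculi [3, 4, 5], and I know of no later proof of (Sync).

The contribution here is a shorter proof of the same theorem under the same hypotheses (Section 3). It replaces the correspondence between the two time axes by a map on states, built from the second run alone. It uses no lemma of [1], and the one calculus identity it needs besides the chain rule is proved in place. Section 4 compares the two proofs.

Section 5 is not needed for the theorem. It shows that the same map justifies a piecewise form of the rule, which [1, §6.3] uses but [1, Theorem 24] does not cover. It also recovers the converse direction of [1, Lemma 23].

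Taking a monotone quantity as the independent variable is a classical device. It is the step $dv/dx=a/v$ of elementary mechanics, and it underlies Hénon's method for computing Poincaré maps [6].

## 2. The theorem

The variables form two disjoint groups, $x$ and $y$. We are given two dynamics and two terms:

$$
\delta\equiv\bigl(x'=f(x)\ \&\ P(x)\bigr),\qquad
\varepsilon\equiv\bigl(y'=k(y)\ \&\ Q(y)\bigr),\qquad g(x),\qquad h(y).
$$

A variable without an equation has right-hand side $0$. The Lie derivatives of the two terms are

$$
p(x)=\nabla g(x)\cdot f(x),\qquad q(y)=\nabla h(y)\cdot k(y).
$$

The *synchronized dynamics* [1, Definition 22] is

$$
\delta\otimes\varepsilon\equiv
\Bigl(x'=f(x),\ \ y'=\frac{p(x)}{q(y)}\,k(y)\ \ \&\ \ P\wedge Q\wedge p>0\wedge q>0\Bigr).
$$

A *run* of a dynamics is a solution on an interval $[0,a]$, with $a\ge0$, that satisfies the constraint after "&" at every time. Derivatives at endpoints are one-sided. A run of duration $0$ is just a state satisfying the constraint.

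A dynamics leads from one state to another if some run joins them. This is the semantics of [1, Definition 5], since solutions on compact intervals are exactly the initial segments of the maximal solutions used there. As is implicit in [1], the denominators in the given terms $f,k,g,h$ are assumed not to vanish along the runs considered.

The formula $[\alpha]\varphi$ holds in a state if $\varphi$ holds in every state to which $\alpha$ leads from it. The sequent $\Gamma\vdash\varphi$ is *valid* if $\varphi$ holds in every state satisfying $\Gamma$. Below, $\Gamma$, $E$ and $\varphi$ are arbitrary and may mention both $x$ and $y$.

**Theorem 1 (soundness of (Sync), [1, Theorem 24]).** *Suppose that the following sequents are valid:*

- (S1) $\Gamma\vdash[\delta]\,p>0$,
- (S2) $\Gamma\vdash[\varepsilon]\,q>0$,
- (S3) $\Gamma\vdash g=h$,
- (S4) $E\vdash g=h$,
- (S5) $\Gamma\vdash[\delta\otimes\varepsilon]\,(E\Rightarrow\varphi)$.

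*Then $\Gamma\vdash[\delta;\varepsilon]\,(E\Rightarrow\varphi)$ is valid.*

## 3. The proof

We use the rule for differentiating a parametric curve. If $b>0$, and $y$ and $v$ are differentiable on $[0,b]$ with $v$ real-valued and $v'>0$, then

$$
(y\circ v^{-1})'\bigl(v(t)\bigr)=\lim_{s\to t}\frac{y(s)-y(t)}{v(s)-v(t)}=\frac{y'(t)}{v'(t)}. \tag{1}
$$

The first equality holds because $v$ is continuous and strictly increasing, so it is a homeomorphism onto an interval. For the second, divide the numerator and denominator by $s-t$.

**Proof of Theorem 1.** Let $\delta;\varepsilon$ lead from a state $(x_0,y_0)$ satisfying $\Gamma$ to a state $(x_1,y_1)$ satisfying $E$. By (S5), it suffices to join these states by a run of $\delta\otimes\varepsilon$.

Since the variables are disjoint, we have a run $x(t)$ of $\delta$ from $x_0$ to $x_1$ and a run $y(t)$ of $\varepsilon$ from $y_0$ to $y_1$. Initial segments of runs are runs, so by (S1) and (S2) the functions $u=g\circ x$ and $v=h\circ y$ satisfy $u'=p(x)>0$ and $v'=q(y)>0$ throughout. By (S3) and (S4), they have the same initial value and the same final value. Hence they have the same range, an interval $I$. If $I$ is a point, both runs have duration $0$, and the run of duration $0$ at $(x_0,y_0)$ suffices.

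Otherwise, let $Y=y\circ v^{-1}$. Thus $Y(r)$, for $r\in I$, is the state of the second run at which $h=r$. By (1),

$$
Y'=\frac{k(Y)}{q(Y)}. \tag{2}
$$

Put $z(t)=Y\bigl(g(x(t))\bigr)$. By the chain rule,

$$
z'=\frac{p(x)}{q(z)}\,k(z). \tag{3}
$$

So $(x,z)$ solves the synchronized equation. Every value of $z$ is a value of $y$, so $P\wedge Q\wedge p>0\wedge q>0$ holds along $(x,z)$. Finally, $z$ starts at $Y(g(x_0))=Y(h(y_0))=y_0$ and ends at $Y(g(x_1))=Y(h(y_1))=y_1$. Therefore $(x,z)$ is the required run. ∎

## 4. Comparison with the original proof

The synchronized equation has a unique solution, so both proofs necessarily arrive at the same trajectory. Both also invert the increasing function $v$. They differ in the intermediate object they construct:

$$
z\;=\;y\circ\underbrace{(v^{-1}\circ g\circ x)}_{K,\ \text{in [1]}}
\;=\;\underbrace{(y\circ v^{-1})}_{Y,\ \text{here}}\circ\, g\circ x .
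$$

The time stretch $K$ depends on both runs, and its derivative $K'(t)=u'(t)/v'(K(t))$ refers to two time axes. The proof in [1] checks that $K$ is a time-stretch function, computes $K'$, converts $K'$ into a function of the combined state, and transports a solution along $K$. All four steps occur in the direction needed for soundness.

The function $Y$ depends on one run and satisfies the autonomous equation (2), whose right-hand side is already a function of the state. One use of the chain rule therefore finishes the proof. The notions of time-stretch function and synchronizer are not needed, and neither are the lemmas about them. The synchronized equation is simply the derivative of the identity

$$y=Y(g(x)).$$

Equation (2) also explains an invariant that [1, §6.1] finds by template search and leaves without an intuitive explanation. Take a car with position $r$, starting at $0$, with velocity $w>0$ and constant acceleration $a$. Then (2) reads $dw/dr=a/w$, so $w^2-w_0^2=2ar$. For two cars at the same position, eliminating $r$ gives their invariant

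$$\overline a\,(\underline w^2-\underline w_0^2)=\underline a\,(\overline w^2-\overline w_0^2).$$

## 5. Two by-products

### 5.1 Hybrid programs

The map

$$\sigma(x)=\bigl(x,\,Y(g(x))\bigr)$$

does not depend on how the first system moves. It is defined whenever $g(x)\in I$. So the first system may switch equations, make discrete updates, or pause.

Let $\alpha$ be any hybrid program in the variables $x$. It is built from tests $?R$, assignments $x_i:=e$ and dynamics by sequencing, choice and iteration. Fix $\succ$ to be either $>$ or $\ge$. Obtain $\alpha\otimes\varepsilon$ by replacing each dynamics $\delta$ in $\alpha$ by $\delta\otimes\varepsilon$, with $p_\delta\succ0$ in place of $p>0$ in the constraint. Here $p_\delta$ is the Lie derivative of $g$ along $\delta$.

The analogue of (S1) is the dL formula $M(\alpha)$ defined by

$$
\begin{aligned}
M(?R)&\equiv\top, & M(\alpha\cup\beta)&\equiv M(\alpha)\wedge M(\beta),\\
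M(x_i:=e)&\equiv \bigl(g[e/x_i]=g\bigr), & M(\alpha;\beta)&\equiv M(\alpha)\wedge[\alpha]M(\beta),\\
M(\delta)&\equiv[\delta]\,p_\delta\succ0, & M(\alpha^*)&\equiv[\alpha^*]M(\alpha).
\end{aligned}
$$

**Theorem 2.** *Suppose that (S2), (S3), (S4), $\Gamma\vdash M(\alpha)$ and $\Gamma\vdash[\alpha\otimes\varepsilon]\,(E\Rightarrow\varphi)$ are valid. Then $\Gamma\vdash[\alpha;\varepsilon]\,(E\Rightarrow\varphi)$ is valid.*

**Proof.** Let $\alpha;\varepsilon$ lead from $(x_0,y_0)$ satisfying $\Gamma$ to $(x_1,y_1)$ satisfying $E$. From the run of $\varepsilon$, define $Y=y\circ v^{-1}$ as before. Its domain is

$$I=[h(y_0),h(y_1)]=[g(x_0),g(x_1)].$$

The execution of $\alpha$ is a finite chain of tests, assignments and runs. Since $M(\alpha)$ holds initially, each assignment in the chain preserves $g$, and each run of a dynamics $\delta$ has $p_\delta\succ0$ throughout. This follows by induction on $\alpha$: the boxes in the definition of $M$ supply the induction hypothesis at the start of each sequential component and each iteration. Hence $g$ never decreases along the execution, and so it stays in $I$.

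Apply $\sigma$ to every state of the execution.

- A test or assignment does not involve $y$ and leaves $Y(g(x))$ unchanged. It is therefore mapped to a step of the same test or assignment.
- A run of $\delta$ is mapped to a run of $\delta\otimes\varepsilon$. The constraint holds as before, and (3) holds by the chain rule when $I$ is not a point. When $I$ is a point, $g$ is constant, so both sides of (3) vanish on any run of positive duration.

We obtain an execution of $\alpha\otimes\varepsilon$ from $\sigma(x_0)=(x_0,y_0)$ to $\sigma(x_1)=(x_1,y_1)$. Hence $\varphi$ holds at $(x_1,y_1)$. ∎

For $\alpha=(\delta_1;\,?R;\,\delta_2)$, this is the piecewise synchronization step of [1, §6.3]. Taking $\succ$ to be $\ge$ also allows the first system to start from rest or to stop.

### 5.2 The converse

Soundness does not need the converse direction of [1, Lemma 23], but it too follows from (1).

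**Proposition 3.** *Suppose that $g(x_0)=h(y_0)$ and that $\delta\otimes\varepsilon$, as defined in Section 2, leads from $(x_0,y_0)$ to $(x_1,y_1)$. Then so does $\delta;\varepsilon$, and $g(x_1)=h(y_1)$.*

**Proof.** Let $(x,z)$ be the run. The case of duration $0$ is immediate, so assume the duration is positive. The function $\lambda=p(x)/q(z)$ is continuous and positive, and

$$\bigl(g(x)-h(z)\bigr)'=p(x)-\lambda\,q(z)=0.$$

Thus $g(x_1)=h(y_1)$. The curve $x$ is a run of $\delta$. Put $\tau(t)=\int_0^t\lambda$. By (1), the curve $w=z\circ\tau^{-1}$ satisfies $w'=k(w)$. It has the same values and endpoints as $z$, so it is a run of $\varepsilon$ from $y_0$ to $y_1$. ∎
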